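# Energy Flux Positivity and the Opacity of Conformal Plasmas

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that in four-dimensional conformal field theories the energy flux coefficients of Hofman and Maldacena bound thermal effects all the way to the lightcone. These coefficients are known to be the residues of lightlike poles in the OPE of thermal two-point functions, but the OPE fails before the poles are reached. We derive a dispersion relation at fixed virtuality without assuming a Regge bound. It implies that, at imaginary frequency, the pole term bounds the full frequency dependence of the correlator, uniformly in energy. As a result, the lightlike spectral functions which determine photon and graviton emission grow on average no faster than $w^{2/3}$ and $w^{4/3}$. Black branes attain these powers, and the asymptotic coefficients can exceed the black brane values by at most 17% and 23%. We also obtain a bound on the screening masses.

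## 1. Introduction

Thermal two-point functions near the lightcone have lately received a good deal of attention. Part of the interest goes back to Kulaxizi and Parnachev [1], who related them to the energy flux coefficients of Hofman and Maldacena [2]. In a four-dimensional conformal field theory (CFT) these coefficients are

$$
\mathcal C_2=1-\frac{t_2}{3}-\frac{2t_4}{15},\qquad \mathcal C_1=\mathcal C_2+\frac{t_2}{2},\qquad \mathcal C_0=\mathcal C_2+\frac{2(t_2+t_4)}{3},
\tag{1.1}
$$

where the subscript is the helicity, and $t_2,t_4$ parametrize the three-point function of the stress energy tensor. It was shown in [1] that the OPE of the thermal correlator contains a lightlike pole with residue proportional to $\mathcal C_h$. For helicity two it reads

$$
G_{12,12}(w,q)\supset \frac{8}{15}\,\mathcal C_2\,\varepsilon\,\frac{w^2}{Q^2},\qquad Q^2=q^2-w^2,
\tag{1.2}
$$

where $\varepsilon$ is the energy density. A negative residue was interpreted as a ghost.

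The OPE, however, is not valid at $Q^2=0$. This was pointed out in [3], where the argument was replaced by a deep inelastic sum rule which assumes a bound on Regge growth. The inequalities $\mathcal C_h\geq0$ have since been proven by other methods [4,5]. These developments settle the sign of the residue, but do not say what becomes of the pole.

That question has been answered in holographic models. The pole is resolved at $Q^6\sim w^2T^4$, where absorption becomes strong [6], and the lightlike spectral functions grow as $w^{2/3}$ for currents [7] and $w^{4/3}$ for the stress energy tensor [8]. Higher derivative couplings only rescale $T^4$ by the flux coefficient [9,10]. A lightcone OPE argument for the corresponding scaling of quasinormal modes at large $N$ is given in [11]. (Outside holography, dispersion relations at fixed virtuality were introduced in [12,13], with the number of subtractions taken from examples.) We are not aware of a bound on these quantities in a general CFT.

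In this paper we show that the holographic behavior is essentially the strongest one allowed. We use only causality, positivity and the standard OPE limits, listed in Section 2. There is no assumption of large $N$ or of a gap, and relevant scalars may have expectation values.

More precisely, let $G(w;Q)$ be the exact correlator $G_{12,12}$ at frequency $w$ and virtuality $Q^2$. We find that for all $y\geq Q$

$$
0\leq G(iQ;Q)-G(iy;Q)\leq\Big(\frac{8}{15}\,\mathcal C_2\,\varepsilon+o(1)\Big)\frac{y^2}{Q^2},
\tag{1.3}
$$

where $o(1)$ vanishes as $Q/T\to\infty$ and does not depend on $y$. Hence the pole term remains a bound at energies where it is no longer an approximation. The same is true in the shear and sound channels, and for the transverse correlator $G_{1,1}$ of a conserved current.

To state the consequences on the lightcone, define

$$
\Theta_h=\frac{2\pi^2\,\mathcal C_h\,\varepsilon}{3c},
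\tag{1.4}
$$

where $c$ is the Weyl anomaly coefficient. In Einstein gravity $\Theta_h=(\pi T)^4$. For a current we define $\Theta_J$ in the same way, using the relative flux $\mathcal C_J$ in a direction orthogonal to the polarization. We show that the lightlike spectral functions, when finite, cannot grow on average faster than

$$
\mathrm{Im}\,G_{1,1}\simeq R_1\,N_J\,(\Theta_Jw^2)^{1/3},\qquad \mathrm{Im}\,G_{12,12}\simeq R_2\,\frac{c}{16\pi^2}\,(\Theta_2w^2)^{2/3},
\tag{1.5}
$$

where $N_J$ normalizes the vacuum correlator. If they do grow in this way, then

$$
R_1\leq1.851,\qquad R_2\leq 9.271 .
\tag{1.6}
$$

The black brane values are $R_1=1.591$ and $R_2=7.543$. Up to kinematic and Bose factors, the quantities in (1.5) are the rates of photon and graviton emission.

In the next Section we derive the dispersion relation and (1.3). In Section 3 we obtain (1.5) and (1.6), together with a bound on screening masses. Section 4 contains a discussion, and two polynomial inequalities are verified in the Appendix.

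## 2. Flux positivity and the dispersion relation

We consider a unitary CFT in a homogeneous and isotropic thermal state at zero chemical potential. As in [1], we take the stress energy tensor to be the only conserved spin two current which appears in the OPE and has an expectation value. The retarded correlators are

$$
G_{A,B}(w,q)=i\int d^4x\,e^{iwt-iqx_3}\,\theta(t)\,\langle[A(x),B(0)]\rangle .
\tag{2.1}
$$

The three channels are described by

$$
\Pi_2=\frac{G_{12,12}}{N},\qquad \Pi_1=\frac{G_{01,01}}{Nq^2},\qquad \Pi_0=\frac{3}{4Nq^4}\Big[G_{00,00}-(\varepsilon+p)\frac{q^2}{Q^2}\Big],
\tag{2.2}
$$

where $N=c/16\pi^2$ and $p$ is the pressure. Conservation of energy and momentum implies that, up to contact terms, $G_{01,01}=O(q^2)$ and $G_{00,00}=-(\varepsilon+p)q^2/w^2+O(q^4)$ at small $q$. We choose the contact terms so that all $\Pi_h$ are regular at $q=0$, and so that the identity and scalar operators contribute functions of $Q^2$ only. The current correlator $G_{1,1}/N_J$ has the same properties as $\Pi_1$, with $\Theta_1$ replaced by $\Theta_J$, and we treat the two together.

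The correlators are even in $q$, so we can write $\Pi_h=\Pi_h(s,u)$ with

$$
s=-w^2,\qquad u=Q^2 .
\tag{2.3}
$$

In the vacuum

$$
\Pi_h^{\rm vac}=(-1)^{h+1}u^h\log(u/\mu^2),
\tag{2.4}
$$

and the spectral function is $\pi(-u)^h\theta(-u)$ for $w>0$. This also defines $N_J$.

Our input consists of four standard properties.

**(i) Causality and positivity.** The correlators are analytic and polynomially bounded in the tube $\mathrm{Im}\,w>|\mathrm{Im}\,q|$. For real momenta $w\,\mathrm{Im}\,G_{A,A}\geq0$, by the KMS condition.

**(ii) Reflection positivity along $x_3$.** At a Matsubara frequency $w=2\pi inT$, the Euclidean correlator at $x_3\neq0$ is a positive superposition of $e^{-E|x_3|}$. The $E$ are the screening masses.

**(iii) The short distance OPE** gives the asymptotics at large Euclidean momenta and along rays inside the tube [14].

**(iv) The lightcone OPE is dominated by the identity.** We only need $\Pi_h=\Pi_h^{\rm vac}+o(s)$ when $s\to\infty$ and $u/\sqrt s$ tends to a positive constant. This is the limit of large $w+q$ at fixed imaginary $w-q$. An operator of twist $\tau$ contributes at order $s^{h/2-\tau/4}$, up to logarithms, and unitarity gives $\tau\geq1$.

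Let us spell out (iii). Vectors have no expectation value [1]. The only operators of dimension at most four which contribute are therefore the identity, scalars and $T_{\mu\nu}$. Expectation values of scalars are Lorentz invariant. The $T_{\mu\nu}$ term is linear in $s$ at fixed $u$, once the powers of $q$ in (2.2) are removed. Hence, for $u\to\infty$ at fixed $s/u$,

$$
\Pi_h(s,u)=S_h(u)-A_h\Theta_h\,s\,u^{h-3}+o(u^{h-2}),\qquad S_h=\Pi_h^{\rm vac}+o(u^h).
\tag{2.5}
$$

That the coefficient is proportional to $\mathcal C_h$ is the result of [1]; see also [3]. The numerical constants are

$$
A_0=\frac{32}{15},\qquad A_1=\frac{16}{5},\qquad A_2=\frac{64}{5}.
\tag{2.6}
$$

To fix them it suffices to consider free fields. Forward scattering off thermal quanta of momentum $k$ gives, at large $w$,

$$
\delta G=\sum_{\rm species}\int\frac{d^3k\;n(k)}{(2\pi)^3\,2k}\Big[\frac{|M|^2}{Q^2-2wk_-}+(w\to-w)\Big],\qquad k_-=k^0-k^3 .
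\tag{2.7}
$$

We expand to second order in $k_-$, and use the fact that $k_-^2$ integrates to $2\varepsilon/3$ with this measure. The results are:

| operator and field | $\lvert M\rvert^2$ | term in $\delta G$ | flux coefficient |
|---|---|---|---|
| $T_{12}$, photon | $w^2k_-^2$ | $4\varepsilon w^2/3Q^2$ | $\mathcal C_2=5/2$ |
| $T_{01}$, fermion | $w^3k_-/8$ | $\varepsilon w^4/3Q^4$ | $\mathcal C_1=5/2$ |
| $T_{00}$, conformal scalar | $w^4/9$ | $16\varepsilon w^6/27Q^6$ | $\mathcal C_0=5$ |
| $J_1$, Dirac fermion | $2wk_-$ | $16\varepsilon w^2/3Q^4$ | $\mathcal C_J=3/2$ |

Since $N\Theta_h=\mathcal C_h\varepsilon/24$, the first three rows give (2.6). The last row, with $N_J=1/12\pi^2$ and $c=1/20$, gives $A_1$ again. The other structure in $\langle JJT\rangle$, that of a charged scalar, has $\mathcal C_J=0$ and no such term.

We will repeatedly use a standard fact about dispersion integrals [15]. Suppose $F(s)$ is a polynomial plus a subtracted version of $\int_0^\infty d\sigma(t)/(t+s)$, with $\sigma\geq0$. If $F=O(s^k\log s)$ as $s\to+\infty$, then $k+1$ subtractions suffice and the polynomial has degree at most $k$. Indeed, with $n>k+1$ subtractions, monotone convergence in $F/s^{n-1}\to0$ shows that one of them can be undone. The divided differences of $F$ then obey

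$$
(-1)^jF[s_0,\dots,s_j]=\int\frac{d\sigma(t)}{\prod_i(t+s_i)}\geq0,\qquad j\geq k+1 .
\tag{2.8}
$$

We would like to apply this at fixed $u$, but the growth at large $s$ is then the unknown Regge behavior. To get around this we tilt the curve. For $u_0>0$ and $0<v\leq1$ consider

$$
q^2=u_0+v^2w^2,\qquad F_\delta(s)=\Pi_h(s,\,u_0+\delta s),\qquad\delta=1-v^2 .
\tag{2.9}
$$

For $h=0$ we replace $1/Q^2$ in the last term of (2.2) by $v^2/u_0$. This term is real on the real $w$ axis and still cancels the pole at $q^2=0$. The change vanishes at $v=1$ and is negligible at large $s$.

For $\mathrm{Im}\,w>0$ we have $|\mathrm{Im}\,q|<v\,\mathrm{Im}\,w$, so the curve lies in the tube. For real $w$ the momentum is real and $q^2\geq u_0$. By (i), $F_\delta$ is analytic and polynomially bounded in the upper half of the $w$ plane, and $\mathrm{Im}(wF_\delta)$ has a nonnegative boundary value. Cauchy's theorem gives a representation of the above type, with $t=w^2$ and finitely many subtractions.

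For $\delta>0$ the curve approaches a ray inside the tube, so (iii) gives $F_\delta=O(s^2\log s)$. We can use (2.8) with $j=3$, which says that

$$
F_\delta[s_0,s_1,s]\ \text{ is nonincreasing in } s .
\tag{2.10}
$$

We now remove the tilt. Keep $s_0,s_1>0$ fixed, choose any $\eta>0$, and let $\delta\to0$ with $S=\eta^2/\delta^2$. The points $s=S$ and $s=2S$ on the curve are in the limit (iv). For $h=2$ this gives

$$
\frac{F_\delta(S)}{S}=-\eta^2\log\frac{\delta S}{\mu^2}+o(1),\qquad \frac{F_\delta(2S)}{2S}=-2\eta^2\log\frac{2\delta S}{\mu^2}+o(1).
\tag{2.11}
$$

For $h<2$ both ratios tend to zero. Let $b=F_0[s_0,s_1]$ be the slope at fixed virtuality. From the definition of divided differences,

$$
\begin{aligned}
S\,F_\delta[s_0,s_1,S]&=-\eta^2\log(\delta S/\mu^2)-b+o(1),\\
S\,F_\delta[s_0,s_1,2S]&=-\eta^2\log(2\delta S/\mu^2)-b/2+o(1),
\end{aligned}
\tag{2.12}
$$

with the logarithms absent for $h<2$. By (2.10) the first line is not smaller than the second, so $b\leq2\eta^2\log2$. Since $\eta$ is arbitrary, $b\leq0$. Moreover, for fixed $s_2$ we have $F_\delta[s_0,s_1,s_2]\geq F_\delta[s_0,s_1,S]$, and the right hand side tends to zero.

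We conclude that for every $u>0$ the function $\Pi_h(s,u)$ is nonincreasing and convex in $s$. In particular it is $O(s)$, which is the Regge bound.

Two subtractions therefore suffice at $v=1$. Since the slope is nonpositive, monotone convergence shows that $\int d\sigma/(t+s_0)^2$ is finite. We arrive at

$$
\Pi_h(s_0,u)-\Pi_h(s,u)=(s-s_0)\Big[\beta(u)+\int_0^\infty\frac{d\sigma_u(t)}{(t+s_0)(t+s)}\Big],
\tag{2.13}
$$

where $\beta(u)\geq0$, and $d\sigma_u=\pi^{-1}\mathrm{Im}\,\Pi_h\,dt\geq0$ is evaluated at $w^2=t$, $q^2=t+u$.

By convexity, the derivative at $s=u$ lies between the slopes over $[u/2,u]$ and $[u,2u]$. Both slopes can be computed from (2.5), and they agree at leading order. This gives the sum rule

$$
\beta(u)+\int_0^\infty\frac{d\sigma_u(t)}{(t+u)^2}=\big(A_h\Theta_h+o(1)\big)u^{h-3},\qquad u\to\infty .
\tag{2.14}
$$

The left hand side is nonnegative, so we recover $\mathcal C_h\geq0$ without taking the OPE to the lightcone. Setting $s_0=u$ in (2.13), we find for all $s\geq u$

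$$
0\leq\Pi_h(u,u)-\Pi_h(s,u)\leq\big(A_h\Theta_h+o(1)\big)(s-u)\,u^{h-3},
\tag{2.15}
$$

with $o(1)$ independent of $s$. For $h=2$ this implies (1.3).

It will be useful to have (2.13) in a scaled form. We take $\Theta_h>0$; if $\mathcal C_h=0$, all bounds below hold with any positive number in place of $\Theta_h$. Define

$$
z=\frac{u^3}{\Theta_h(t+u)},\qquad d\lambda_u(z)=\frac{u^{3-h}\,d\sigma_u(t)}{\Theta_h(t+u)^2},
\tag{2.16}
$$

and include $\beta$ as a point mass $u^{3-h}\beta/\Theta_h$ at $z=0$. Then $\lambda_u$ is a positive measure, and

$$
\Pi_h(s+u,u)=\Pi_h(u,u)-u^h\int\frac{d\lambda_u(z)}{z+u^3/(\Theta_hs)},\qquad \int d\lambda_u\leq A_h+o(1).
\tag{2.17}
$$

## 3. Flux positivity and emission rates

According to (2.15), the thermal correction is small compared to $u^h$ as long as $u\gg T^2$ and $u\gg\Lambda^2$, where

$$
\Lambda^2=(\Theta_hs)^{1/3}.
\tag{3.1}
$$

This carries over to real frequencies. Take the curve (2.9) with $u_0=U$ and $\delta=U/W^2$, which crosses the lightcone at $w=W$. Let $W\to\infty$ with $T^2\ll U\ll W^2$ and $U^3\gg\Theta_hW^2$. At $s=\xi W^2$, for each fixed $\xi>0$, the function $F_\delta/U^h$ differs from its vacuum value by $o(1)$. The divided differences (2.8) therefore converge, and so do the positive measures which they represent:

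$$
U^{-h}\,\mathrm{Im}\,F_\delta\ \longrightarrow\ \pi\,(w^2/W^2-1)^h\,\theta(w-W)
\tag{3.2}
$$

weakly in $w/W$. Thus the spectral function takes its vacuum form whenever it is probed with a resolution in $Q^2$ much coarser than $(\Theta_hw^2)^{1/3}$.

To go inside this window we use property (ii). Let $s$ take a Matsubara value $s_n=(2\pi nT)^2$, $n\geq1$. A screening state contributes a pole at $q^2=-E^2$, that is, at $u=-m$ with $m=E^2-s_n$. Analyticity in the tube requires $m\geq0$, as also noted in [12].

The residues in $\Pi_h$ are positive. For $G_{01,01}$, the sign from the Wick rotation of the time index cancels the sign of $1/q^2$. For $G_{00,00}$ both signs are squared. The last term in (2.2) adds a positive weight of order $1/s_n$ at $m=0$ to $\Pi_0$. The growth at large $u$ is given by (2.4), so

$$
\Pi_h(s_n,u)=\int_0^\infty\frac{d\nu_n(m)}{m+u},\qquad \nu_n\geq0,
\tag{3.3}
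$$

with $h+1$ subtractions and a polynomial of degree at most $h$.

We first consider $h=1,2$, and apply a positive functional to (3.3), in the spirit of the conformal bootstrap [16]. Choose distinct $x_i>0$ and real $c_i$ such that

$$
f(m)=\frac1m-\sum_i\frac{c_i}{m+x_i}\geq0\ \ \text{ for } m>0,\qquad f=O(m^{-h-2})\ \text{ as } m\to\infty.
\tag{3.4}
$$

The decay condition means that the corresponding combination of values at $0$ and $x_i$ annihilates polynomials of degree at most $h$. Integrating $f(m/\Lambda^2)$ against $d\nu_n$ then gives

$$
-\Pi_h(s_n,0)\leq-\sum_ic_i\,\Pi_h(s_n,x_i\Lambda^2),
\tag{3.5}
$$

where $\Pi_h(s_n,0)$ is the limit as $u\to0$, which may be $+\infty$.

Let $s$ be any large number, define $\Lambda$ by (3.1), and let $s_n$ be the Matsubara value nearest to $s$. At $u=x_i\Lambda^2$ the slope in $s$ is bounded by (2.14). Replacing $s_n$ by $s+u$ on the right of (3.5) therefore costs only $o(\Lambda^{2h})$, and we can substitute (2.17). The terms $\Pi_h(u,u)$ may be replaced by (2.4), whose spectral weight is $m^hdm$. We obtain

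$$
-\frac{\Pi_h(s_n,0)}{\Lambda^{2h}}\leq I+\sum_ic_i\,x_i^h\int\frac{d\lambda_{x_i\Lambda^2}(z)}{z+x_i^3}+o(1),\qquad I=\int_0^\infty m^hf(m)\,dm .
\tag{3.6}
$$

The $i$-th term of the sum is at most $|c_i|x_i^{h-3}A_h+o(1)$ in magnitude. Hence, for all sufficiently large $n$,

$$
-\Pi_h(s_n,0)\leq \text{const}\cdot(\Theta_hs_n)^{h/3},
\tag{3.7}
$$

with a constant that does not depend on the theory.

We get a good constant by averaging (3.6) over $L<\log(\Lambda^2/T^2)<2L$ and sending $L\to\infty$. In the $i$-th term we shift the integration variable by $\log x_i$. Since the term is bounded, this changes its average by $O(1/L)$. All terms now involve the same measure $\lambda_u$, so they can be added under the integral. The average of the right hand side is then at most $I+A_h\alpha+o(1)$, where

$$
\alpha=\sup_{z\geq0}\ \sum_i\frac{c_i\,x_i^h}{z+x_i^3}.
\tag{3.8}
$$

Under $f(m)\to r^{-1}f(m/r)$ we have $I\to r^hI$ and $\alpha\to r^{h-3}\alpha$. Minimizing over $r$, we find

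$$
\liminf_{n\to\infty}\frac{-\Pi_h(s_n,0)}{(\Theta_hs_n)^{h/3}}\leq K_h,\qquad K_1=3\Big(\frac{A_1\alpha I^2}{4}\Big)^{1/3},\quad K_2=3\Big(\frac{A_2^2\alpha^2I}{4}\Big)^{1/3}.
\tag{3.9}
$$

We use the manifestly nonnegative functions

$$
f_1=\frac{(1-4m+2m^2)^2}{m(1+m)^{10}},\qquad f_2=\frac{\big(1-\frac32m+\frac3{10}m^2\big)^2}{m(1+m)^{8}} .
\tag{3.10}
$$

They are limits of functions of the form (3.4), obtained by splitting the multiple pole, and $I$ and $\alpha$ are continuous in this limit. As shown in the Appendix, $(I,\alpha)=(17/315,\,155)$ for $h=1$ and $(11/1200,\,11)$ for $h=2$. This gives

$$
K_1=2.1364\ldots,\qquad K_2=10.7046\ldots
\tag{3.11}
$$

It remains to return to real frequencies. Suppose that the lightlike correlator $\Pi_h(s_1,0)$ is finite, and let $\rho_h(w)$ be the limit of $\mathrm{Im}\,\Pi_h$ as $u\to0$. Taking this limit in (2.13) and using Fatou's lemma,

$$
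\frac2\pi\int_0^\infty\frac{(s_n-s_1)\,w\,\rho_h(w)\,dw}{(w^2+s_1)(w^2+s_n)}\leq\Pi_h(s_1,0)-\Pi_h(s_n,0).
\tag{3.12}
$$

The integrand is nonnegative. Choosing $s_n\simeq W^2$ and using (3.7), we find for all large $W$

$$
\int_W^{2W}\frac{dw}{w}\,\rho_h(w)\leq\text{const}\cdot(\Theta_hW^2)^{h/3}.
\tag{3.13}
$$

This is the bound on the growth stated in (1.5). Further, if $\rho_h\geq R\,(\Theta_hw^2)^{h/3}$ at large $w$, the left hand side of (3.12) is asymptotically at least $R\,(\Theta_hs_n)^{h/3}/\sin(\pi h/3)$. Comparison with (3.9) gives

$$
\liminf_{w\to\infty}\frac{\rho_h(w)}{(\Theta_hw^2)^{h/3}}\leq\frac{\sqrt3}{2}\,K_h ,
\tag{3.14}
$$

which implies (1.6).

Let us compare with gravity. Near the lightcone, transverse photons and gravitons in the black brane background obey [6,9,10]

$$
\psi''+\frac{1-2h}{\zeta}\,\psi'=(u+\Lambda^6\zeta^4)\,\psi,
\tag{3.15}
$$

where $\zeta$ is the radial coordinate. At $u=0$ the decaying solution is $\zeta^h$ times the modified Bessel function of order $h/3$ and argument $\Lambda^3\zeta^3/3$. Its expansion at the boundary gives

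$$
-\Pi_h(s,0)\simeq\frac{4^h\,\Gamma(h)\,\Gamma(1+h)\,\Gamma(1-h/3)}{6^{2h/3}\,\Gamma(1+h/3)}\,\Lambda^{2h}.
\tag{3.16}
$$

The coefficient is $1.837$ for $h=1$ and $8.710$ for $h=2$, in agreement with [7,8]. So the exponents in (3.13) are attained in the classical gravity limit. The constants (3.11) exceed the gravity values by factors of $1.163$ and $1.229$.

Finally, the same method bounds the screening masses in all three channels. We now take

$$
f(m)=\frac{m_*-m}{(m+1)(m+2)\cdots(m+h+3)},
\tag{3.17}
$$

with $m_*$ large enough that $\int_0^\infty m^hf\,dm>0$. The integral of $f(m/r\Lambda^2)$ against $d\nu_n$ is a linear combination of the values $\Pi_h(s_n,jr\Lambda^2)$, $j=1,\dots,h+3$. In units of $(r\Lambda^2)^{h+1}$, the vacuum contributes the positive number $\int m^hf\,dm$. By (2.15), the thermal correction is $O(r^{-3})+o(1)$. The extra weight at $m=0$ in $\Pi_0$ contributes $o(1)$.

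For a sufficiently large numerical $r$ the integral is therefore positive. Since $f<0$ for $m>m_*$, there must be a screening state with $m\leq rm_*\Lambda^2$. The lowest screening mass $E_n$ in each channel thus obeys

$$
0\leq E_n^2-(2\pi nT)^2\leq\text{const}\cdot\big(\Theta_h\,n^2T^2\big)^{1/3}
\tag{3.18}
$$

for all large $n$, again with a constant independent of the theory. In other words, $E_n-2\pi nT$ falls at least as fast as $n^{-1/3}$. The spectrum of (3.15) has $m\sim\Lambda^2$, so gravity attains this power as well.

## 4. Discussion

We have seen that the residue computed in [1] carries more information than its sign. It is the total weight in the sum rule (2.14), and it limits how far the exact correlator can depart from the vacuum one. The pole is resolved within $|Q^2|\lesssim(\Theta_hw^2)^{1/3}$. Since $\mathcal C_2\leq5/2$ and $\mathcal C_J\leq3/2$, the bounds (1.5) can also be stated without reference to the three-point functions.

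An excitation of virtuality $Q^2$ probes a distance of order $w/Q^2$. Equation (3.2) can therefore be read as saying that a conformal plasma is transparent over distances much shorter than $(w/\Theta_h)^{1/3}$. This is the scale at which absorption sets in at strong coupling [6]. That work also observed that the energy sum rule is dominated by this regime. Our results show that no other CFT can be parametrically more opaque at the same $\varepsilon/c$.

A given theory need not attain the exponents in (1.5). For example, the photon spectral function at weak coupling grows as $w^{1/2}$ [7]. They are optimal in the sense that classical gravity satisfies our assumptions and attains them. If additional conserved spin two currents have expectation values, they add to the term linear in $s$ in (2.5). The argument goes through with $\Theta_h$ defined by the total coefficient.

The constants in (1.6) come from simple trial functions and can presumably be lowered. We have not shown that the black brane values are the exact maxima. It would be interesting to decide this, possibly using correlators in inhomogeneous states.

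It would also be interesting to extend the results to higher dimensions. The step from (2.12) to $b\leq0$ relies on the vacuum correlator growing no faster than $u^2\log u$. For the helicity two correlator this fails when $d>4$, and more information about the lightcone limit is needed. Finally, the quantities in (2.15) and (3.18) are Euclidean at Matsubara frequencies, and their analogues in QCD are accessible on the lattice [12,17]. One may hope for similar bounds in asymptotically free theories, with the flux coefficients of the UV fixed point.

## Appendix A. The constants $I$ and $\alpha$

The integrals $I$ for (3.10) are sums of Beta functions:

$$
I_1=\frac19-\frac8{72}+\frac{20}{252}-\frac{16}{504}+\frac4{630}=\frac{17}{315},\qquad
I_2=\frac1{42}-\frac3{105}+\frac{2.85}{140}-\frac{0.9}{105}+\frac{0.09}{42}=\frac{11}{1200}.
\tag{A.1}
$$

All decimals in this Appendix are exact.

To find $\alpha$, write $f=B_0(z)+mB_1(z)+m^2B_2(z)$ with $z=m^3$. The identity $1/(m+x)=(x^2-xm+m^2)/(z+x^3)$ shows that the sum in (3.8) equals $B_1(z)$ for $h=1$ and $-B_0(z)$ for $h=2$. We compute these by substituting $1/(1+m)=(1-m+m^2)/(1+z)$ in (3.10).

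For $h=1$ we find $B_1=P_1/(1+z)^{10}$, with

$$
P_1=155-11492z+127377z^2-374174z^3+345482z^4-98730z^5+7001z^6-56z^7 .
\tag{A.2}
$$

Up to terms of order $z^5$ and higher, all of which have positive coefficients,

$$
\frac{155(1+z)^{10}-P_1}{z}=(114-528z+290z^2)^2+(46-18z+2z^2)+z^2(47868-6692z+53690z^2).
\tag{A.3}
$$

The last two quadratics have negative discriminants. Hence $B_1\leq155$ for $z\geq0$, with equality at $z=0$.

For $h=2$ we find $-B_0=P_2/(1+z)^8$, with

$$
P_2=11-711.89z+5053.88z^2-7971.91z^3+3143.44z^4-252.34z^5+1.62z^6 .
\tag{A.4}
$$

Again up to higher terms with positive coefficients,

$$
\frac{11(1+z)^8-P_2}{z}=(28-85z+13z^2)^2+15.89+14.12z+z^2(634.91-163.44z+699.34z^2).
\tag{A.5}
$$

This is positive for $z\geq0$, so $\alpha=11$.
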